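\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Nb}{\mathbb N}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Es}{\mathcal E}

\title[The block counting process for an arbitrary $\Lambda$]{The stationary distribution of the block counting process for an arbitrary $\Lambda$-Wright--Fisher model with mutation and selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stationary law of the block counting process in the $\Lambda$-Wright--Fisher model with mutation and selection solves an infinite linear system. Cordero and M\"ohle solved this system for the Kingman, star-shaped and Bolthausen--Sznitman models. We treat every finite measure $\Lambda$ and all parameters for which a stationary law exists, and we determine exactly which parameters these are. A single explicit product gives the stationary tail probabilities up to a constant and a factor $1+o(1)$. No regularity of $\Lambda$ is needed, and the formula covers polynomial, stretched exponential, geometric and faster decay at once. It yields a convergent expression for each stationary probability. We also list all measures with a geometric stationary law, and we show that for some beta models the generating function solves no linear differential equation with polynomial coefficients.

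\medskip
\noindent Keywords: $\Lambda$-coalescent; ancestral selection graph; Fearnhead's recursion; tail asymptotics; Liouville--Green approximation.

\medskip
\noindent 2020 Mathematics Subject Classification: Primary 60J27, 60J90; Secondary 39A22, 92D15.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

When single individuals can replace a positive fraction of a population, neutral genealogies are described by the $\Lambda$-coalescents of Pitman \cite{Pit99} and Sagitov \cite{Sa99}. Selection adds branching to the ancestral lines \cite{KN97}, and mutation allows some lines to be discarded. The result is the pruned lookdown ancestral selection graph of \cite{LKBW15,BLW16}. Its number of lines $L$ is called the block counting process. If $L_\infty$ has the stationary law of $L$ and $a_n:=P(L_\infty>n)$, then $\sum_{n\ge0}x(1-x)^na_n$ is the probability that the common ancestor is fit when the fit type has frequency $x$ \cite{BLW16}. Without mutation this is the fixation probability. The $a_n$ satisfy a linear system which, for Kingman's coalescent, is due to Fearnhead \cite{Fe02}.

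The closest earlier work is that of Cordero and M\"ohle \cite{CM19}. They give a sufficient condition for positive recurrence and turn the system into an integro-differential equation. They solve it when $\Lambda$ is a point mass at $0$ or at $1$, and reduce it to an ordinary differential equation for the Beta$(3,1)$ measure. They also characterise geometric stationary laws by moment identities, which hold for the uniform measure and for certain other families. The case $\Lambda=0$ appears in \cite{BCH18}. In the absence of mutation, the fixation probability has been studied through its boundary behaviour and a series expansion \cite{Fo13,G14}, through a renewal representation based on Siegmund duality \cite{CHV25}, and asymptotically for beta models under moderate selection \cite{BBDP}. We know of no result that determines the size of $a_n$ for general $\Lambda$.

We give such a result. Let $\sigma$ be the selection parameter, let $\theta_0,\theta_1$ be the mutation rates, and put
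\begin{equation}\label{Phi}
\Phi(q):=\frac1q\int_{[0,1]}\big((1-y)^q-1+qy\big)\frac{\Lambda(\dd y)}{y^2},\qquad q>0,
\end{equation}
where the integrand divided by $y^2$ is read as $q(q-1)/2$ at $y=0$. For large $n$, let $\gamma_n\in(0,n)$ be the root of
$$\Phi(n)-\Phi(\gamma_n)+(n-\gamma_n)\Big(\frac{\theta_0}{\gamma_n+1/2}+\frac{\theta_1}{n+1/2}\Big)=\sigma .$$
Our main result, Theorem \ref{main}, says that whenever a stationary law exists,
$$P(L_\infty>n)\sim \frac{C}{\sqrt{\gamma_n^2\Phi'(\gamma_n)+\theta_0n+\theta_1\gamma_n^2/n}}\ \prod_{k=n_0}^n\Big(1-\frac{\gamma_k}{k}\Big).$$
There is no further hypothesis. The measure may have atoms at $0$ and $1$, it may be lacunary, and $\gamma_n/n$ need not converge. From this we obtain every stationary probability, and the constant $C$, as explicit limits (Corollary \ref{exact}). We do not obtain a closed form for $C$. Section \ref{s5} shows that solutions of the kind found in \cite{CM19} cannot exist for all $\Lambda$.

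The shape of the formula is that of the Liouville--Green (WKB) approximation \cite{Ol74}. Denisov, Korshunov and Wachtel \cite{DKW13} use a position-dependent root of a characteristic equation to find stationary tails of Markov chains whose jumps have a limiting law satisfying Cram\'er's condition. No such limit is available for general $\Lambda$. We work instead with the generator of the fixation line \cite{He15,BLW16}, compare $(a_n)$ with explicit sub- and supersolutions, and control the errors by a Feynman--Kac formula.

Section \ref{s2} sets up the comparison method and settles the existence of the stationary law. Section \ref{s3} lists the measures with a geometric law. Section \ref{s4} contains the main theorem, its proof and its consequences. Section \ref{s5} concerns beta models.

\section{Preliminaries: the Fearnhead-type recursion and test sequences}\label{s2}

\subsection{The block counting process}
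Fix $\sigma>0$, $\theta_0,\theta_1\ge0$ and a finite measure $\Lambda$ on $[0,1]$. Write $\theta:=\theta_0+\theta_1$, $m_0:=\Lambda(\{0\})$, $m_1:=\Lambda(\{1\})$ and $\lambda_{k,j}:=\int y^{j-2}(1-y)^{k-j}\Lambda(\dd y)$. The chain $L$ on $\Nb=\{1,2,\dots\}$ jumps from $k$ to $k+1$ at rate $\sigma k$, and from $k$ to $i\in\{1,\dots,k-1\}$ at rate
$$\binom{k}{k-i+1}\lambda_{k,k-i+1}+\theta_0+(k-1)\theta_11_{\{i=k-1\}}.$$
Suppose that $(p_n)$ is a stationary distribution, and put $a_n:=\sum_{k>n}p_k$. Balancing the flows into and out of $\{1,\dots,n\}$ gives
\begin{equation}\label{cut}
p_n=\sum_{k>n}H_{n,k}p_k,\qquad
\sigma nH_{n,k}:=n\theta_0+m_1+n\theta_11_{\{k=n+1\}}+\sum_{j>k-n}\binom{n+j-1}{j}\lambda_{n+j,j}.
\end{equation}
Indeed, a merger takes $k$ to at most $n$ exactly when fewer than $n$ lines stay out of it, and $j$ counts the participants that precede the $n$th line staying out. By \eqref{cut} the support of $(p_n)$ is unbounded, so all $a_n$ are positive. For a bounded sequence $u$ define
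\begin{equation*}
\begin{split}
(Gu)_n:={}&\sigma n(u_{n-1}-u_n)+\theta_1n(u_{n+1}-u_n)-(\theta_0n+m_1)u_n\\
&+\sum_{j\ge2}\binom{n+j-1}{j}\lambda_{n+j,j}(u_{n+j-1}-u_n).
\end{split}
\end{equation*}
Then \eqref{cut} reads $(Ga)_n=0$, $n\in\Nb$. This is the Fearnhead-type recursion of \cite{BLW16}.

\subsection{The function $\Phi$}
Let $\Pi$ be the image of $1_{(0,1)}(y)y^{-2}\Lambda(\dd y)$ under $z=-\log(1-y)$, and let $\nu(\dd z):=m_0\delta_0(\dd z)+z^2\Pi(\dd z)$. Put $\mu(q):=q\Phi(q)$ and $\psi(q):=q^2\Phi'(q)$. Differentiation gives
\begin{equation}\label{psi}
\mu''(q)=\int e^{-qz}\nu(\dd z),\qquad \psi(q)=m_1+\frac{m_0q^2}2+\int\big(1-(1+qz)e^{-qz}\big)\Pi(\dd z).
\end{equation}
Since $s^2/2\le e^s-1-s$ for $s\ge 0$, we have
\begin{equation}\label{psi2}
0\le\psi'(q)=q\mu''(q)\le2\psi(q)/q .
\end{equation}
Thus $\psi$ is non-decreasing, $\Phi'$ is non-increasing and $|\Phi''(q)|\le2\Phi'(q)/q$. Also $\Phi'>0$ unless $\Lambda=0$. By monotone convergence,
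$$\Phi(\infty)=\int\frac{\Lambda(\dd y)}{y},\qquad \Phi(\infty)-\Phi(0+)=\sigma_\Lambda:=-\int\log(1-y)\frac{\Lambda(\dd y)}{y^2}\in[0,\infty],$$
with $\sigma_\Lambda=\infty$ if $m_0+m_1>0$.

\subsection{Test sequences}
We describe the stationary law through its normalised hazard rate
$$r_n:=np_n/a_{n-1},\qquad\text{so that}\qquad a_n=a_{n-1}(1-r_n/n).$$
A \emph{test sequence} is a sequence $(q_k)_{k\ge n_1}$ with $q_k<k$ and $\inf_kq_k>0$. We associate with it $u_{n_1-1}:=1$ and $u_k:=u_{k-1}(1-q_k/k)$, which decreases to $0$. Its \emph{residual} is $R_n:=(Gu)_n/u_{n-1}$.

\begin{lemma}[Comparison]\label{comp}
Suppose that a stationary distribution exists. If $R_n\ge0$ for all $n\ge n_1$, then $r_n\le q_n$ for all $n\ge n_1$. The same holds with both inequalities reversed.
\end{lemma}
\begin{proof}
Fix $n\ge n_1$ and let $w_k:=u_k/u_{n-1}-a_k/a_{n-1}$ for $k\ge n-1$. Then $w_{n-1}=0$, $w_k\to0$ and $(Gw)_k\ge0$ for $k\ge n$. If $\sup w>0$, let $k\ge n$ be the first point at which the supremum is attained. The first term of $(Gw)_k$ is negative and the others are non-positive, a contradiction. Hence $w_n\le0$, that is, $r_n\le q_n$. For the reverse statement use $-w$.
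\end{proof}

\begin{lemma}[The residual]\label{FK}
Let $N$ be the pure birth process that starts from $n$ and jumps from $k$ to $k+1$ at rate $k-q_k$. Then $R_n=W_n(q_n)-\Es_n$, where
\begin{align*}
W_n(q)&:=\mu(q)+q(\sigma-\Phi(n))-\theta_0(n-q)-\theta_1\frac{q(n-q)}{n+1},\\
\Es_n&:=\Big(\frac{m_0}2+\frac{\theta_1}{n+1}\Big)(n-q_n)(q_{n+1}-q_n)+\int\Delta_n(z)\Pi(\dd z),\\
\Delta_n(z)&:=e^{-q_nz}-E\Big[\exp\Big(-\int_0^zq_{N_s}\dd s\Big)\Big].
\end{align*}
\end{lemma}
\begin{proof}
Normalise $u_{n-1}=1$ and write $q=q_n$. Let $Z$ be a Yule process of unit rate started from $n$. For $y=1-e^{-z}$ we have $P(Z_z=n+j)=\binom{n+j-1}{j}y^j(1-y)^n$. On $[0,z]$, the law of $N$ has density $u_{Z_z-1}\exp(\int_0^zq_{Z_s}\dd s)$ with respect to that of $Z$. Hence $E[u_{Z_z-1}]=(1-y)^q-\Delta_n(z)$, and
\begin{align*}
\sum_{j\ge2}P(Z_z=n+j)(u_{n+j-1}-u_n)&=E[u_{Z_z-1}]-u_n-(1-y)^n(1-u_n)\\
&=\big[(1-y)^q-1+qy\big]-\frac qn\big[(1-y)^n-1+ny\big]-\Delta_n(z).
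\end{align*}
Integrate over $(0,1)$ against $y^{-2}\Lambda(\dd y)$. The remaining terms of $(Gu)_n$ are
$$\sigma q-\theta_0(n-q)-m_1\Big(1-\frac qn\Big)-\Big(\frac{m_0}2+\frac{\theta_1}{n+1}\Big)(n-q)q_{n+1}.$$
The two atoms contribute $-m_1(1-q/n)-m_0q(n-q)/2$ to $\mu(q)-q\Phi(n)$. Adding up gives the claim.
\end{proof}

For later use we record that
\begin{equation}\label{Wder}
qW_n'(q)=W_n(q)+\psi(q)+\theta_0n+\frac{\theta_1q^2}{n+1},\qquad W_n''(q)=\mu''(q)+\frac{2\theta_1}{n+1}.
\end{equation}

\begin{proposition}\label{exist}
The process $L$ has a stationary distribution if and only if
\begin{equation}\label{A}
\theta_0>0\qquad\text{or}\qquad\sigma<\theta_1+\sigma_\Lambda .
\end{equation}
\end{proposition}
\begin{proof}
By \cite[Lemma 2.1]{CM19}, condition \eqref{A} implies positive recurrence. Suppose that \eqref{A} fails and that a stationary distribution exists. For the constant test sequence $q_k=q\in(0,1)$, $k\ge1$, we have $\Es_n=0$ and $W_n(q)\ge q(\sigma-\sigma_\Lambda-\theta_1)\ge0$. Lemma \ref{comp} gives $r_n\le q$ for all $n$. Letting $q\to0$ yields $p_n=0$ for all $n$, which is absurd.
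\end{proof}

For $\theta=0$ this criterion is due to Foucart \cite{Fo13} and, in the critical case, to Griffiths \cite{G14}.

\section{All measures with a geometric law}\label{s3}

Fix $\rho\in(0,1)$ and put
$$\tau:=-\log(1-\rho),\qquad b(\rho):=\sigma-\theta_1\rho-\frac{\theta_0\rho}{1-\rho},\qquad y(v):=\frac1{1+e^{-v}}.$$

\begin{theorem}\label{geo}
The law $p_n=(1-\rho)\rho^{n-1}$ is stationary for $L$ if and only if
\begin{equation}\label{per}
\Lambda=\int_{[0,\tau)}\sum_{k\in\Zb}y(v+k\tau)\big(1-y(v+k\tau)\big)\,\delta_{y(v+k\tau)}\ \zeta(\dd v)
\end{equation}
for a measure $\zeta$ on $[0,\tau)$ of total mass $b(\rho)$. Every finite $\zeta$ defines a finite measure $\Lambda$.
\end{theorem}
\begin{proof}
The last assertion holds because $y(v)(1-y(v))\le e^{-|v|}$. If \eqref{per} holds with $\zeta\neq0$, then $\sigma_\Lambda=\infty$. If it holds with $\zeta=0$, then $b(\rho)=0$. In both cases \eqref{A} is satisfied, so we may assume \eqref{A} in both directions.

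Let $\phi(y):=(1-\rho)y/(1-\rho y)$. By \cite[Proposition 3.1]{CM19}, the stationary law is the given one if and only if $m_0=m_1=0$,
\begin{equation}\label{mom}
\int f\,\dd\Lambda=\int f(\phi(y))\frac{1-\rho}{(1-\rho y)^2}\Lambda(\dd y)\quad\text{for all polynomials }f,
\end{equation}
and $\rho\int(1-\rho y)^{-1}\Lambda(\dd y)=b(\rho)$. Both sides of \eqref{mom} are integrals against finite measures, so the identity extends to all non-negative Borel functions. Put $\Lambda^*(\dd y):=\Lambda(\dd y)/(y(1-y))$. Since
$$\phi(y)(1-\phi(y))=y(1-y)\frac{1-\rho}{(1-\rho y)^2},$$
condition \eqref{mom} says that $\Lambda^*$ is invariant under $\phi$. As $\phi(y(v))=y(v-\tau)$, this means that $\Lambda^*$ is $\tau$-periodic in the coordinate $v$, which is \eqref{per}. Finally,
$$\rho\int\frac{\Lambda(\dd y)}{1-\rho y}=\int\big(y-\phi(y)\big)\Lambda^*(\dd y)=\zeta([0,\tau)),$$
because the sum over each orbit telescopes to $1$.
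\end{proof}

\begin{remark}
Lebesgue measure for $\zeta$ gives the Bolthausen--Sznitman model. Point masses and continuous periodic densities give the other examples of \cite[Section 3]{CM19}. Singular continuous measures are equally admissible.
\end{remark}

\section{Solving the Fearnhead-type recursion for an arbitrary measure}\label{s4}

Assume \eqref{A} from now on. For $0<q\le x$ let
$$F(x,q):=\Phi(x)-\Phi(q)+(x-q)\Big(\frac{\theta_0}{q+1/2}+\frac{\theta_1}{x+1/2}\Big).$$
This function is strictly increasing in $x$, strictly decreasing and convex in $q$, and zero at $q=x$. Condition \eqref{A} says precisely that $F(n_0,0+)>\sigma$ for some $n_0\in\Nb$. For real $x\ge n_0$ let $\gamma(x)\in(0,x)$ be the unique solution of $F(x,\gamma(x))=\sigma$, and define
$$M(x):=\psi(\gamma(x))+\theta_0x+\frac{\theta_1\gamma(x)^2}{x},\qquad
\eps(x):=\frac1{\gamma(x)}+\frac{x\Phi'(x)}{M(x)},$$
$$A_n:=\frac1{\sqrt{M(n)}}\prod_{k=n_0}^n\Big(1-\frac{\gamma(k)}k\Big).$$
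We speak of the \emph{heavy-tailed case} if
\begin{equation}\label{H}
\theta_0=0,\qquad\sigma>\theta_1\qquad\text{and}\qquad\int y^{-1}\Lambda(\dd y)<\infty .
\end{equation}

\begin{theorem}\label{main}
Let $\Lambda$ be any finite measure on $[0,1]$, and let $\sigma>0$ and $\theta_0,\theta_1\ge0$ be such that $L$ has a stationary distribution. There is a constant $C\in(0,\infty)$ such that, as $n\to\infty$,
\begin{equation}\label{eqmain}
a_n\sim CA_n,\qquad\frac{p_n}{a_{n-1}}\sim\frac{\gamma(n)}n,\qquad\frac{a_n}{a_{n-1}}\sim1-\frac{\gamma(n)}n .
\end{equation}
Outside the heavy-tailed case, $\eps(n)\to0$ and all three relative errors are $O(\eps(n))$.
\end{theorem}

\begin{remark}
Let $\theta=0$. For $\Lambda=2\delta_0$ we get $\gamma(n)=n-\sigma$ and $a_n\sim C'\sigma^n/(n+1)!$, as expected for a Poisson variable conditioned to be positive. For $\Lambda=m_1\delta_1$ we get $M=m_1$ and $1-\gamma(n)/n=\sigma n/(\sigma n+m_1)$, so that $A_n$ is proportional to the exact solution in \cite[Theorem 7.1]{CM19}.
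\end{remark}

We prepare the proof with some properties of $\gamma$. Put $t(x):=x-\gamma(x)$. The function $\gamma$ is smooth, and $\gamma'=F_1/F_2$ with
\begin{equation}\label{F12}
F_1:=\Phi'(x)+\frac{\theta_0}{\gamma+1/2}+\frac{\theta_1(\gamma+1/2)}{(x+1/2)^2},\qquad
F_2:=\Phi'(\gamma)+\frac{\theta_0(x+1/2)}{(\gamma+1/2)^2}+\frac{\theta_1}{x+1/2}.
\end{equation}

\begin{lemma}\label{basic}
We have $\gamma^2/x^2\le\gamma'\le1$, $0\le t'\le2t/x$ and $t\Phi'(x)\le\sigma$. The function $\gamma$ is bounded exactly in the heavy-tailed case. Its limit $\gamma_\infty$ then solves $\Phi(\infty)-\Phi(\gamma_\infty)=\sigma-\theta_1$.
\end{lemma}
\begin{proof}
By \eqref{psi2}, each term of $F_1$ lies between $\gamma^2/x^2$ and $1$ times the corresponding term of $F_2$. This gives the bounds on $\gamma'$ and $t'$. Concavity gives $t\Phi'(x)\le\Phi(x)-\Phi(\gamma)\le\sigma$.

If $\gamma$ is bounded, letting $x\to\infty$ in $F=\sigma$ gives $\theta_0=0$, $\Phi(\infty)<\infty$ and the equation for $\gamma_\infty$. By \eqref{A} we then have $\Lambda\ne0$, so $\sigma>\theta_1$. Conversely, \eqref{H} and $\gamma\to\infty$ would give $\sigma=F\le\theta_1+o(1)$, which is impossible.
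\end{proof}

Substituting $F(n,\gamma)=\sigma$ into the definition of $W_n$, we find at $x=n$
\begin{equation}\label{Wg}
W_n(\gamma)=-\frac{\theta_0t}{2\gamma+1}+\frac{\theta_1\gamma t}{(2n+1)(n+1)}.
\end{equation}
Below, $f\lesssim g$ and $f=O(g)$ refer to all sufficiently large arguments, with constants that depend only on $\Lambda,\sigma,\theta_0,\theta_1$. We write $f\asymp g$ if $f\lesssim g\lesssim f$.

\subsection{The case of unbounded $\gamma$}
In this subsection $\gamma(x)\to\infty$. Let
$$\kappa(q):=\int\frac{\nu(\dd z)}{(1+qz)^3},\qquad\tilde\psi(q):=m_1+q^2\int\frac{\nu(\dd z)}{(1+qz)^2}.$$
Then $|\kappa'(q)|\le3\kappa(q)/q$ and $\tilde\psi'(q)=2q\kappa(q)$. By \eqref{psi}, $q^2\kappa(q)\le\tilde\psi(q)\asymp\psi(q)$ and
\begin{equation}\label{kap}
\mu''(q/2)+q|\mu'''(q)|+\int(1+qz)^2e^{-qz/4}\nu(\dd z)\lesssim\kappa(q).
\end{equation}
Define the following functions of $x$:
$$\ell:=\frac{\gamma'}\gamma+\frac1x,\qquad\omega:=\frac{t\gamma'}{\gamma^2},\qquad\eta:=\frac{\gamma^2}M\Big(\kappa(\gamma)+\frac{\theta_1}x\Big),\qquad c:=\frac{tM'}{2M},\qquad B:=\omega(1+\eta\gamma\eps).$$
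We shall prove that $r_n=\gamma+c+O(B)$ at $x=n$. The correction $c$ produces the factor $M^{-1/2}$ in $A_n$.

Call a function $f\ge0$ \emph{tame} if $|f'|\lesssim\ell f$. Sums, products and quotients of tame functions are tame. The functions $x$, $\gamma$, $t$, $\Phi'(x)$, $\Phi'(\gamma)$ and $\kappa(\gamma)$ are tame. By \eqref{F12} so is $\gamma'$, and hence so are $M,\eps,\ell,\omega,\eta$ and $B$. Note that $\ell\le2/\gamma\le2\eps$ and $\eta\lesssim1$.

\begin{lemma}\label{est}
We have $\eps\to0$ and
\begin{gather}
\omega\lesssim\eps,\qquad t\ell\lesssim\gamma\eps,\qquad B\lesssim\gamma\omega\eps,\qquad\frac{\theta_0t}{\gamma}+\frac{\theta_1\gamma t}{x^2}\lesssim\omega M,\label{e1}\\
|c|\lesssim\gamma\omega,\qquad|c'|\lesssim\gamma\omega\ell,\label{e2}\\
\int_x^\infty\frac{B(s)}{t(s)}\dd s\lesssim\eps(x).\label{e3}
\end{gather}
\end{lemma}
\begin{proof}
That $\eps\to0$ is clear if $\Lambda=0$, so let $\Lambda\neq0$. Where $\gamma\ge x/2$, we have $M\ge\psi(x)/4$ and so $x\Phi'(x)/M\le4/x$. Where $\gamma<x/2$, Lemma \ref{basic} gives
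$$\frac{x\Phi'(x)}M\le\frac{\min\{2\sigma,\psi(x)/x\}}{\psi(\gamma)}.$$
The right side tends to $0$ whether or not $\psi$ is bounded.

Since $\gamma^2F_2\asymp M$, we have $\gamma'/\gamma^2\asymp F_1/M$, that is, $\omega M\asymp tF_1$. This gives the last bound in \eqref{e1}. Moreover $F_1\lesssim\Phi'(x)+M/(\gamma x)$, whence $\omega\lesssim\eps$ and $t\ell/\gamma=\omega+t/(x\gamma)\lesssim\eps$. The bound on $B$ follows from $\gamma\eps\ge1$ and $\eta\lesssim1$.

Differentiating $M$ and using \eqref{psi2}, we obtain
\begin{equation}\label{cid}
\frac{cM}\gamma=\frac{t\gamma'}2\Big(\mu''(\gamma)+\frac{2\theta_1}x\Big)+\frac{\theta_0t}{2\gamma}-\frac{\theta_1\gamma t}{2x^2}.
\end{equation}
By \eqref{kap}, \eqref{e1} and tameness, each of the three terms on the right is $O(\omega M)$ and has derivative $O(\ell\omega M)$. This proves \eqref{e2}.

For \eqref{e3}, put $Q:=x\tilde\psi(\gamma)+\theta_0x^2+\theta_1\gamma^2$. Then $Q\asymp xM$ and $Q'\ge2\gamma\gamma'(x\kappa(\gamma)+\theta_1)$, so $\eta\gamma'/\gamma\lesssim Q'/Q$. Therefore
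$$\frac Bt=\frac{\gamma'}{\gamma^2}+\eps\,\frac{\eta\gamma'}\gamma\lesssim\frac{\gamma'}{\gamma^2}+\psi(x)\frac{Q'}{Q^2}.$$
The first term integrates to $1/\gamma(x)$. Integration by parts bounds the integral of the second by $\psi(x)/Q(x)+\int_x^\infty\psi'(s)Q(s)^{-1}\dd s$. Here $\psi(x)/Q\lesssim\eps$, and \eqref{psi2} gives $\psi'(x)/Q\lesssim\Phi'(x)/M\lesssim\gamma'/\gamma^2$. This proves \eqref{e3}.
\end{proof}

\begin{lemma}\label{res}
Fix $K\in\Rb$ and let $q:=\gamma+c+KB$. For $n_1$ large, depending on $K$, the values $(q(k))_{k\ge n_1}$ form a test sequence, and
$$R_n=\big(K+O(1)\big)\frac{B(n)M(n)}{\gamma(n)},\qquad n\ge n_1,$$
where the $O(1)$ bound does not depend on $K$.
\end{lemma}
\begin{proof}
\emph{Step 1: the function $q$.} By Lemma \ref{est}, $|K|B\le\gamma\omega$ for large $x$. From then on all constants are independent of $K$. We have $|q-\gamma|\lesssim\gamma\omega$ and $|q'-\gamma'|\lesssim\gamma\omega\ell=\gamma't\ell/\gamma$. Since $\gamma\omega/t\le1/\gamma$, it follows that
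\begin{equation}\label{q}
q=\gamma(1+O(\eps)),\qquad x-q=t(1+O(\eps)),\qquad q'=\gamma'(1+O(\eps)).
\end{equation}
In particular we have a test sequence, and $0\le q'\le2$ for large $x$.

\emph{Step 2: increments of $q$.} Fix a large $n$. Functions written without argument are now evaluated at $n$. The letter $\beta$ denotes a constant positive integer that may increase from line to line. Put $d_i:=q(n+i)-q(n)\in[0,2i]$, and define $s_*$ by $\gamma(n+s_*)=2\gamma$. Then $s_*\ge\gamma\ge2$.

For $0\le s\le s_*$ we have $\int_n^{n+s}\ell\le\log2+\log(1+s/n)$. Every tame $f$ thus satisfies $f(n+s)\lesssim f(n)(1+s/n)^\beta$ on this range. Apply this to $\gamma'$, to $\gamma'\eps$ and to $\gamma'\ell$, and recall that $|\gamma''|\lesssim\gamma'\ell$. With \eqref{q} we get
\begin{equation}\label{d}
|d_i-i\gamma'|\lesssim i\gamma'(\eps+i\ell)(1+i/n)^\beta\quad(i\le s_*),\qquad\gamma\lesssim\gamma's_*(1+s_*/n)^\beta .
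\end{equation}

\emph{Step 3: the term $\Es_n$.} Let $T:=n-q(n)$ and $J_s:=N_s-n$. Fix $z>0$, and write $J:=J_z$ and $V:=(1+J/n)^\beta$. The process $(J_s)$ has birth rates $T+i-d_i\le T+i$. So $J$ is stochastically smaller than a variable with the negative binomial law $\mathrm{NB}(T)$, whose weights are $\binom{T+j-1}{j}(1-e^{-z})^je^{-Tz}$.

The $k$th factorial moment of $\mathrm{NB}(T)$ is $T\cdots(T+k-1)(e^z-1)^k$. Biasing by the $k$th falling factorial turns it into $\mathrm{NB}(T+k)$ shifted by $k$. For $k\le2$, the $\beta$th moment of the latter is $O(n^\beta e^{\beta z})$, since $T\le n$. As $T\asymp t$ and $t$ is bounded away from zero, we obtain
\begin{equation}\label{J}
E[JV]\lesssim tze^{\beta z},\qquad E[J(J-1)V]\lesssim t^2z^2e^{\beta z}.
\end{equation}
Moreover, $|i-d_i|\le i$ gives $|E[J_s]-Ts|\le\int_0^sE[J_v]\dd v\lesssim ts^2e^s$.

Put $Y:=\int_0^zd_{J_s}\dd s$ and $Y_0:=\gamma'\int_0^zJ_s\dd s\le\gamma'zJ$, so that $\Delta_n(z)=e^{-q(n)z}E[1-e^{-Y}]$. On $\{J\le s_*\}$ we bound $|1-e^{-Y}-Y_0|$ by $|Y-Y_0|+Y_0^2/2$ and use the first part of \eqref{d}. On $\{J>s_*\}$ we bound it by $1+Y_0$. There $J\ge2$, and the second part of \eqref{d} gives $1\lesssim\gamma'JV/\gamma\le J\ell V$. In both cases, after increasing $\beta$,
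$$|1-e^{-Y}-Y_0|\lesssim V\Big(\gamma'zJ(\eps+J\ell)+(\gamma'zJ)^2+\frac{(\gamma')^2}{\gamma^2}J(J-1)\Big).$$
By \eqref{J}, the expectation of the right side is at most a constant times
$$t\gamma'z^2e^{\beta z}\big(\eps+(\ell+\gamma'z)(1+tz)+\omega\big)\lesssim t\gamma'z^2\eps(1+\gamma z)^2e^{\beta z}.$$
Here we used $\ell\le2\eps$, $t\ell\lesssim\gamma\eps$, $\gamma'\le1\le\gamma\eps$ and $t\gamma'=\gamma^2\omega\lesssim\gamma^2\eps$. Next,
$$E[Y_0]=\tfrac12t\gamma'z^2+O\big(t\gamma'z^2(\eps+z)e^z\big),\qquad e^{-q(n)z}=e^{-\gamma z}+O\big(\eps\gamma ze^{-\gamma z/2}\big).$$
Since $z\le\eps\gamma z$, and since $q(n)\ge\gamma/2$ and $\beta\le\gamma/4$ for large $n$, we conclude that, uniformly in $z$,
$$\Delta_n(z)=\tfrac12t\gamma'z^2e^{-\gamma z}+O\big(t\gamma'\eps z^2(1+\gamma z)^2e^{-\gamma z/4}\big).$$
Also $Td_1=t\gamma'(1+O(\eps))$ by \eqref{q} and \eqref{d}. Integrate against $\Pi$, and use \eqref{kap} and $t\gamma'(\kappa(\gamma)+\theta_1/n)=\omega\eta M$. This gives
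\begin{equation}\label{En}
\Es_n=\frac{t\gamma'}2\Big(\mu''(\gamma)+\frac{2\theta_1}n\Big)+O(\omega\eta\eps M).
\end{equation}

\emph{Step 4: the term $W_n$.} By \eqref{Wg} and \eqref{e1},
$$W_n(\gamma)=-\frac{\theta_0t}{2\gamma}+\frac{\theta_1\gamma t}{2n^2}+O\Big(\frac{\omega M}\gamma\Big).$$
Equation \eqref{Wg} also gives $|W_n(\gamma)|\lesssim M/\gamma$, so \eqref{Wder} yields $W_n'(\gamma)=(M/\gamma)(1+O(1/\gamma))$. By \eqref{Wder} and \eqref{kap}, $0\le W_n''\lesssim\eta M/\gamma^2$ on $[\gamma/2,\infty)$. As $|q(n)-\gamma|\lesssim\gamma\omega$, Taylor's formula gives
$$W_n(q(n))=-\frac{\theta_0t}{2\gamma}+\frac{\theta_1\gamma t}{2n^2}+(c+KB)\frac M\gamma+O\Big(\frac{\omega M}\gamma+\omega^2\eta M\Big).$$
Now subtract \eqref{En}. By \eqref{cid}, all explicit terms other than $KBM/\gamma$ cancel. The errors are $O(\omega M/\gamma+\omega\eta\eps M)=O(BM/\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $\gamma$ is unbounded]
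Take $K$ large and positive, then large and negative, in Lemma \ref{res}. Lemma \ref{comp} gives $r_n=\gamma+c+O(B)$ at $x=n$. As in \eqref{q}, $r_n=\gamma(1+O(\eps))$ and $n-r_n=t(1+O(\eps))$. These are the last two relations in \eqref{eqmain}. More precisely,
$$\frac{a_n}{a_{n-1}}=\Big(1-\frac\gamma n\Big)\Big(1-\frac ct+O\Big(\frac Bt\Big)\Big).$$
We have $c/t=\frac12(\log M)'$. By \eqref{e2}, both $(c/t)^2$ and $|(c/t)'|$ are $O(\gamma'/\gamma^2)$, and hence $O(B/t)$. The function $B/t$ is tame and $\ell$ is bounded, so $B/t$ varies by a bounded factor on $[n-1,n]$. Consequently
$$\log\frac{a_n}{A_n}-\log\frac{a_{n-1}}{A_{n-1}}=O\Big(\int_{n-1}^n\frac{B(s)}{t(s)}\dd s\Big).$$
By \eqref{e3}, $\log(a_n/A_n)$ converges to a finite limit, with error $O(\eps(n))$.
\end{proof}

\subsection{The heavy-tailed case}
\begin{proof}[Proof of Theorem \ref{main} when $\gamma$ is bounded]
Now $\theta_0=m_0=0$, $\Lambda\ne0$ and $\Phi(\infty)<\infty$. Since $\Phi'(x)\ge\psi(1)/x^2$ for $x\ge1$, equation \eqref{F12} gives $\gamma'\asymp\Phi'(x)$. Let $g:=\gamma_\infty/2$ and $0<\delta\le\min\{1,g/2\}$. We use a new error function,
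$$B(x):=\int_1^\infty\Phi'(v)\min\{x/v,v/x\}^\delta\,\dd v .$$
It satisfies
$$B(x)\to0,\qquad\int_1^\infty\frac{B(x)}x\dd x<\infty,\qquad|B'(x)|\le\frac{\delta B(x)}x,\qquad B(x)\ge\frac{x\Phi'(x)}4\gtrsim\frac1x .$$
The last bound comes from the range $x/2\le v\le x$. In what follows, implied constants do not depend on $\delta$, although the starting index may.

Let $q:=\gamma\pm B/\delta$. For large $x$ we have $g\le q<x$ and $|q'|\lesssim B/x$. Since $B(x)\le B(n)(x/n)^\delta$ for $x\ge n$,
$$|q(k)-q(n)|\lesssim B(n)\frac{(k/n)^\delta-1}\delta,\qquad k\ge n .$$
The process $N$ is dominated by a Yule process, so Jensen's inequality gives $E[(N_s/n)^\delta]\le e^{\delta s}$. Hence
$$|\Delta_n(z)|\le e^{-gz}\int_0^zE|q(N_s)-q(n)|\,\dd s\lesssim B(n)z^2e^{-gz/2}.$$
Together with $|q(n+1)-q(n)|\lesssim B(n)/n$, this shows that $\Es_n=O(B(n))$.

By \eqref{Wg}, $W_n(\gamma(n))=O(1/n)=O(B(n))$. By \eqref{Wder}, $W_n'$ tends to $\psi(\gamma_\infty)/\gamma_\infty>0$ uniformly between $\gamma(n)$ and $q(n)$. Thus
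$$R_n=\Big(\pm\frac{\psi(\gamma_\infty)+o(1)}{\delta\gamma_\infty}+O(1)\Big)B(n).$$
Fix $\delta$ so small that the first term dominates for large $n$. Lemma \ref{comp} then gives $|r_n-\gamma(n)|\le B(n)/\delta$. Since $B(n)\to0$, $\sum_nB(n)/n<\infty$ and $M(n)\to\psi(\gamma_\infty)>0$, all of \eqref{eqmain} follows.
\end{proof}

\subsection{Consequences}
The asymptotic formula determines the whole distribution. Put $\hat p_n:=\gamma(n)A_{n-1}/n$ for $n>n_0$ and $\hat p_n:=1$ for $n\le n_0$. With $H_{n,k}$ as in \eqref{cut}, define
$$S_j(n):=\sum_{n<k_1<\dots<k_j}H_{n,k_1}H_{k_1,k_2}\cdots H_{k_{j-1},k_j}\,\hat p_{k_j}.$$

\begin{corollary}[Exact solution]\label{exact}
For every $n\in\Nb$,
$$p_n=\lim_{j\to\infty}\frac{S_j(n)}{\sum_{k\ge1}S_j(k)},\qquad\text{and}\qquad\frac1C=\lim_{j\to\infty}\sum_{k\ge1}S_j(k).$$
The relative error in the first limit tends to zero uniformly in $n$.
\end{corollary}
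\begin{proof}
By Theorem \ref{main}, $e_j:=\sup_{k>j}|C\hat p_k/p_k-1|\to0$. Iterating \eqref{cut} shows that the sum defining $S_j(n)$ equals $p_n$ when $\hat p$ is replaced by $p$. All weights are non-negative and $k_j>j$. Hence $|CS_j(n)-p_n|\le e_jp_n$ for all $n$, and both claims follow.
\end{proof}

\begin{corollary}[Types of decay]\label{types}\mbox{}
\begin{enumerate}
\item In the heavy-tailed case, $(a_n)$ is regularly varying with index $-\gamma_\infty$, and $p_n\sim\gamma_\infty a_n/n$. The sequence $n^{\gamma_\infty}a_n$ has a finite positive limit if and only if $\int y^{-1}\log(1/y)\Lambda(\dd y)<\infty$. In all other cases $L_\infty$ has moments of all orders.
\item For $\rho\in(0,1)$, we have $a_n/a_{n-1}\to\rho$ if and only if $\Phi(n)-\Phi((1-\rho)n)\to b(\rho)$.
\item We have $a_n/a_{n-1}\to0$ if and only if $n\Phi'(n)\to\infty$. In that case $a_n/a_{n-1}\sim\sigma/(n\Phi'(n))$.
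\end{enumerate}
\end{corollary}
\begin{proof}
(1) We know that $r_n\to\gamma_\infty$ in the heavy-tailed case and $r_n\to\infty$ otherwise. This gives everything except the integral test. By \eqref{eqmain}, $n^{\gamma_\infty}a_n$ has a finite positive limit if and only if $\sum_k(\gamma_\infty-\gamma(k))/k<\infty$. Since $\gamma'\asymp\Phi'$,
$$\gamma_\infty-\gamma(k)\asymp\Phi(\infty)-\Phi(k)\asymp\int\min\{y,1/k\}\frac{\Lambda(\dd y)}{y^2}.$$
Finally, $\sum_k\min\{y,1/k\}/k$ is comparable to $y(1+\log(1/y))$ on $(0,1]$.

(2) By \eqref{eqmain}, the first condition means $t(n)/n\to\rho$. The second means $f_n:=F(n,(1-\rho)n)\to\sigma$. By convexity of $F(n,\cdot)$, the number $t(n)$ lies between $\rho n$ and $\rho n\sigma/f_n$. So the second condition implies the first. Conversely, if $t(n)/n\to\rho$, then $\Phi'(n)\le\sigma/t(n)=O(1/n)$. By \eqref{psi2}, $\partial_qF(n,q)=O(1/n)$ for $q$ between $\gamma(n)$ and $(1-\rho)n$, and so $f_n\to\sigma$.

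(3) If $n\Phi'(n)\to\infty$, then $t(n)/n\to0$ by Lemma \ref{basic}. If $t(n)/n\to0$, then \eqref{psi2} turns $F(n,\gamma(n))=\sigma$ into $t(n)\Phi'(n)\to\sigma$. Now apply \eqref{eqmain}.
\end{proof}

\section{Remarks on the beta model}\label{s5}

Let $\Lambda$ be the Beta$(2-\alpha,\alpha)$ distribution, with $\alpha\in(0,2)$ and $\alpha\ne1$. Then
$$\int_w^1\frac{\Lambda(\dd y)}{y^2}=\frac{((1-w)/w)^\alpha}{\Gamma(2-\alpha)\Gamma(\alpha+1)},$$
and integration by parts in \eqref{Phi} gives
$$\Phi(q)=\frac1{\alpha-1}\Big(\frac{\Gamma(q+\alpha)}{\Gamma(\alpha+1)\Gamma(q+1)}-1\Big),\qquad
\Phi'(q)=\frac{(q+\alpha/2)^{\alpha-2}}{\Gamma(\alpha+1)}\big(1+O(q^{-2})\big).$$

Suppose first that $\alpha<1$, $\theta_0=0$ and $0<\sigma-\theta_1<\sigma_\Lambda=1/(\alpha(1-\alpha))$. Corollary \ref{types} gives $a_n\sim C'n^{-\gamma_\infty}$, where
$$\frac{\Gamma(\gamma_\infty+\alpha)}{\Gamma(\gamma_\infty+1)}=(1-\alpha)\Gamma(\alpha+1)(\sigma-\theta_1).$$

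Suppose next that $\alpha>1$, with arbitrary mutation rates, and put $s:=\sigma\Gamma(\alpha+1)$. Corollary \ref{types} gives $a_n/a_{n-1}\sim sn^{1-\alpha}$. Expanding $F(n,\gamma(n))=\sigma$ one step further yields
$$\log\Big(1-\frac{\gamma(n)}n\Big)=\log(sn^{1-\alpha})+\frac{\alpha(2-\alpha)}{2n}-\Big(\frac{2-\alpha}2+\frac\theta\sigma\Big)sn^{1-\alpha}+O(n^{2-2\alpha}).$$
Moreover $M(n)\sim n^\alpha/\Gamma(\alpha+1)$. For $\alpha>3/2$ the remainder is summable, and Theorem \ref{main} becomes
$$a_n\sim C'\,\frac{s^n}{(n!)^{\alpha-1}}\,n^{-\alpha(\alpha-1)/2}\exp\Big(-\Gamma(\alpha+1)\Big(\frac\sigma2+\frac\theta{2-\alpha}\Big)n^{2-\alpha}\Big).$$

Every generating function computed in \cite{CM19} for the stationary law of $L$ satisfies a linear differential equation with polynomial coefficients. This cannot be achieved in general.

\begin{proposition}
Let $\alpha\in(1,2)$. The function $\sum_np_nz^n$ is entire of order $1/(\alpha-1)$. If $\alpha$ is irrational, then for no choice of $\sigma,\theta_0,\theta_1$ does it satisfy a non-trivial linear differential equation with polynomial coefficients and polynomial right side.
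\end{proposition}
\begin{proof}
Since $a_n/a_{n-1}\sim sn^{1-\alpha}$ and $p_n\sim a_{n-1}$, we have $-\log p_n\sim(\alpha-1)n\log n$. This gives the order. A polynomial right side can be removed by differentiation. By a classical theorem of Valiron \cite[Chapter IV]{Va49}, every transcendental entire solution of a non-trivial homogeneous linear differential equation with polynomial coefficients has rational order.
\end{proof}

\end{document}
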